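# Spectral Efficiency and Polynomial-Time Optimum Detection in Asynchronous CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous direct sequence-code division multiple access (DS-CDMA) with random spreading and binary symbols is analyzed in the large-system limit. Short and long codes, arbitrary chip waveforms, and both chip-synchronous and chip-asynchronous users are covered. A variational formula for the spectral efficiency is proved for every pattern of relative delays. It extends Tanaka's formula, and the delays enter it only modulo the chip duration. It is then proved that delays uniform over a symbol make optimum multiuser detection easy. For long frames and all but countably many loads, a message passing receiver attains the minimum bit error rate to any prescribed accuracy, at a cost per bit linear in the spreading gain. This holds even at loads where first-order methods fail in a synchronous system. As a consequence, uncoded asynchronous users can operate close to the Gaussian sum capacity.

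## I. Introduction

The uplink of a DS-CDMA system is asynchronous, and its users send symbols from a finite alphabet. Verdú derived the minimum error probability detector for this channel [2]. Its cost is exponential in the number of users $K$, and optimum multiuser detection is NP-hard in the worst case [3]. Two questions follow. How well does the optimum receiver perform in a large system, where $K$ and the spreading gain $N$ grow with $K/N\to\beta$? Can a feasible receiver do as well?

Large-system results on asynchronous CDMA have concerned second-order quantities. The linear minimum mean-square-error (MMSE) receiver is analyzed in [4], [5]. Hwang [1] obtained the asymptotic spectral distribution of the crosscorrelation matrix. He showed that whole-chip delays do not affect it, and that chip asynchronism matters only for waveforms with excess bandwidth. Cottatellucci, Müller and Debbah [6] treated general delay distributions. The spectral efficiency given by the log-determinant of this matrix is that of Gaussian inputs. It does not describe the binary symbols of the model in [1], nor their minimum bit error rate (BER).

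For symbol-synchronous CDMA, Tanaka [7] predicted both quantities by the replica method, and his formula was proved in [8]–[10]. A related formula for Gaussian designs with autoregressive columns is proved in [11]. The synchronous theory has an algorithmic gap. Over a range of loads, message passing [12] stops far from the optimum, and no first-order method with a bounded number of iterations does better [13].

Spatial coupling [14] closes such gaps by redesigning the transmitter. Takeuchi, Tanaka and Kawabata [15] coupled sparsely spread CDMA systems, and Donoho, Javanmard and Montanari [16] coupled dense Gaussian matrices. Truhachev and Schlegel [17] observed that time offsets create coupling. They approached capacity with replicated and permuted data streams sent at regular offsets. A similar boundary effect occurs in frame-asynchronous ALOHA [18]. These are the works closest to ours.

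In this paper, both questions are answered for conventional dense spreading, with no change to the transmitters. Theorem 1 gives the binary-input spectral efficiency for arbitrary delays. Theorem 2 shows that, for uniform delays, a receiver using $O(N)$ operations per bit is asymptotically optimum. Thus symbol asynchronism leaves the spectral efficiency unchanged but removes the algorithmic gap. To our knowledge, neither result was known.

Two features put the model outside the existing proofs. With excess bandwidth, the signature covariances of different users do not commute. With short codes, the same chips are used in every symbol. We fold time modulo the symbol period, which restores independence at the price of matrix-valued order parameters. A triangular factorization then reduces these to a single symbol period. A reduction of similar purpose appears in [19].

Several ideas are borrowed. The lower bound on information combines adaptive interpolation [20], concentration at contact points [21], and a continuous-time variance argument [22]. The tree comparison follows [23], and the shift argument follows [24].

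Section II gives the model. Sections III and IV contain the two theorems. Section V relates them to known results, Section VI treats uncoded transmission, and Section VII concludes. The lemmas are proved in the appendices.

## II. Signal Model of Asynchronous CDMA

### A. Received Signal

Time is measured in chips and information in nats. User $k$ sends a frame $b_k=(b_k(0),\dots,b_k(M-1))$ of independent equiprobable $\pm1$ symbols. The receiver observes

$$y(t)=\frac1{\sqrt N}\sum_{k=1}^K\sum_{m=0}^{M-1}b_k(m)\sum_{p=d_k+mN}^{d_k+(m+1)N-1}c_k(p)\,\phi_k(t-p)+w(t).\tag{1}$$

Here $y(t)\in\mathbb R^{N_r}$, and $w$ is white Gaussian noise of unit spectral density. The remaining quantities are as follows.

- The chips $c_k(p)$ have a fixed law with zero mean and unit variance. In a long-code system they are all independent. In a short-code system $c_k(p+N)=c_k(p)$, and they are otherwise independent.
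- The *chip responses* $\phi_k\in L^2(\mathbb R;\mathbb R^{N_r})$ are i.i.d. copies of a random element $\phi$ with $\mathbb E\|\phi\|^2<\infty$.
- The whole-chip delays $d_k\in\{0,\dots,N-1\}$ are arbitrary and may depend on the responses.

The family of delays and responses, the chips, the symbols and the noise are mutually independent.

The model of [1], with waveform $\psi$, complex amplitudes $A_k$ constant over a frame, and delays $\tau_k=d_k+\theta_k$ with $0\le\theta_k<1$, is the case
$$\phi_k=\sqrt{2/N_0}\,(\operatorname{Re}A_k,\operatorname{Im}A_k)\,\psi(\cdot-\theta_k).$$
Multipath and multiple antennas can also be included in $\phi_k$.

Write (1) as $y=Hb+w$, so that $H^TH$ is the crosscorrelation matrix. The receiver knows the chips, delays and responses. Put
$$\bar b=\mathbb E[b\mid y,H],\qquad \mathrm{MMSE}=(KM)^{-1}\mathbb E\|b-\bar b\|^2 .$$
The optimum detector is $\operatorname{sign}\bar b$. With independent standard Gaussian noise $w'$, let
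$$\mathcal I_h=I(b;\,y,\sqrt h\,b+w'\mid H),\qquad h\ge0.$$
The spectral efficiency per chip is $\mathcal I_0/(MN)$.

We use the I-MMSE relations [25], [26]. Let $\mathbf E\preceq I$ be the error covariance matrix of $b$. Adding an observation with signal-to-noise ratio (SNR) matrix $t\Gamma$, namely $(t\Gamma)^{1/2}b$ plus standard noise, increases the information at rate $\frac12\operatorname{tr}\Gamma\mathbf E$ and decreases $\mathbf E$. For a fixed channel, the gradient of the information in $H$ is $H\mathbf E$. Hence, for fixed channels,

$$|\mathcal I_h(H)-\mathcal I_h(H')|\le\|H-H'\|_F\,(\|H\|_F+\|H'\|_F).\tag{2}$$

### B. Potential Function

Let $i(\gamma)$ and $\operatorname{mmse}(\gamma)=2i'(\gamma)$ be the information and MMSE of one symbol at SNR $\gamma$. The function $\operatorname{mmse}$ is 1-Lipschitz and decreases strictly from 1 to 0. Define the continuous convex function
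$$J(x)=\sup_{\gamma\ge0}\{i(\gamma)-\gamma x/2\},\qquad 0\le x\le1 .$$
Then $J(0)=\log2$, and

$$i(\gamma)=\min_{0\le x\le1}\{J(x)+\gamma x/2\},\tag{3}$$

with the minimum attained only at $x=\operatorname{mmse}(\gamma)$.

For $0\le f<1$, let
$$\hat\phi(f)=\sum_p\phi(\cdot+p)\exp(-2\pi\mathrm jfp)\in L^2([0,1);\mathbb C^{N_r}),$$
so that $\int\|\hat\phi(f)\|^2df=\|\phi\|^2$. We say that $\phi$ is *$\Lambda$-bounded* if almost surely $\|\hat\phi(f)\|\le\Lambda$ for almost every $f$. For a waveform free of inter-chip interference, this just means that the received amplitudes are bounded.

A *profile* is a $[0,1]$-valued random variable $e$ on the probability space of $\phi$. It represents the mean-square error of a user with response $\phi$. Define

$$V_e(f)=\beta\,\mathbb E[e\,\hat\phi(f)\hat\phi(f)^*],\qquad \Phi(e)=\frac12\int_0^1\log\det(I+V_e(f))\,df,$$

$$g(e)=\int_0^1\hat\phi(f)^*(I+V_e(f))^{-1}\hat\phi(f)\,df,$$

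$$F(e)=\Phi(e)+\beta\,\mathbb EJ(e),\qquad F_*=\min_eF(e).\tag{4}$$

The random variable $g(e)$ is the effective SNR of a user with response $\phi$.

**Lemma 1.**

1. $\Phi$ is increasing and concave, and its derivative in direction $\zeta$ is $\frac\beta2\mathbb E[g(e)\zeta]$. The map $g$ is decreasing. If $\phi$ is $\Lambda$-bounded, then $|g(e)-g(e')|\le\beta\Lambda^4\,\mathbb E|e-e'|$.
2. $F$ is weakly lower semicontinuous on $L^2$ and has a minimizer. Every minimizer satisfies $e=\operatorname{mmse}(g(e))$.
3. The minimizer is unique for all but countably many $\beta>0$.

*Proof:* See Appendix I. ∎

A load with a unique minimizer $e_*$ is called *regular*.

### C. Block Systems

We approximate (1) by a system with independent rows. It has three parameters $q$, $B$ and $L$. The quantizer $q$ maps responses to a finite set. Each of its values is supported in $[-R,R)$, and its restrictions to the chip intervals lie in a common finite-dimensional space $\mathcal K$. The integers $B$ and $L>2R$ are the number of slots per symbol and the block length.

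Let $n=B\lfloor N/(BL)\rfloor$. For $0\le a<n$ and $0\le r\le M$, *block* $(a,r)$ consists of the $L$ chip times starting at $rN+aL$. Its *slot* is $v=rB+\lfloor aB/n\rfloor$.

Let $\sigma_k=\lfloor d_kB/N\rfloor$. Symbol $b_k(m)$ has *position* $u=mB+\sigma_k$, and it is carried by the blocks with $u\le v<u+B$.

Let $T_k:\mathbb R^L\to\mathcal K^L$ be circular convolution with $q(\phi_k)$, and put $S_k=T_kT_k^T$. A block carrying $b_k(m)$ receives from user $k$ the signal $N^{-1/2}b_k(m)T_kc$, where $c$ is the vector of that user's chips in the block. Long codes are extended outside the frame by independent dummy chips, which the receiver can draw itself.

*Row* $a$ is the union of the blocks $(a,0),\dots,(a,M)$. Each symbol occupies exactly one block in each row, and row $a$ reads

$$y_a=\sum_kG_{ka}b_k+w_a.\tag{5}$$

Given the delays and responses, the matrices $G_{ka}$ are independent and centered, for both kinds of code. The law of $\sqrt N G_{ka}$ depends only on the *user type* $(q(\phi_k),\sigma_k)$ and on $\lfloor aB/n\rfloor$.

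For a sequence of block systems indexed by $\nu$, denote the channel by $H_\nu$ and the information by $\mathcal I_h^\nu$. With $S$ built from $q(\phi)$, put
$$\Phi_\nu(e)=\frac1{2L}\log\det(I+\beta\mathbb E[eS]),\qquad g_\nu(e)=\frac1L\operatorname{tr}\big[(I+\beta\mathbb E[eS])^{-1}S\big].$$
Part 1) of Lemma 1 holds for $\Phi_\nu$ and $g_\nu$ with the same proof.

**Lemma 2.** There is a sequence of block systems with $B\to\infty$ and the following properties.

1. $\limsup_N\sup_M(KM)^{-1}\mathbb E\|H-H_\nu\|_F^2\to0$ as $\nu\to\infty$, uniformly over the delays.
2. $\sup_{0\le e\le2}|\Phi_\nu(e)-\Phi(e)|\to0$.
3. If $\phi$ is $\Lambda$-bounded, then $\|T_k\|\le\Lambda$ and $\sup_{0\le e\le 1}\mathbb E|g_\nu(e)-g(e)|\to0$.

*Proof:* See Appendix I. ∎

## III. Spectral Efficiency for Arbitrary Delays

Let $F_\nu(h)=\min_e\{\Phi_\nu(e)+\beta\mathbb E[J(e)+he/2]\}$.

**Lemma 3.** For fixed $\nu$, $M$ and $h\ge0$, as $N\to\infty$,
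$$(M-1)F_\nu(h)-o(1)\le\mathcal I_h^\nu/N\le(M+1)F_\nu(h)+o(1).$$

*Proof:* See Appendix II. ∎

**Theorem 1.** Let $M,K,N\to\infty$ at any relative speeds, with $K/N\to\beta$. For short or long codes and for any whole-chip delays,
$$\frac{I(b;y\mid H)}{MN}\longrightarrow F_*.$$
If $\beta$ is regular, then also $\liminf\mathrm{MMSE}\ge\mathbb Ee_*$.

*Proof:* Put $F_*(h)=\min_e\{F(e)+\beta h\,\mathbb Ee/2\}$. We show that $\mathcal I_h/(MN)\to F_*(h)$. By (2) and Lemma 2, passing to $H_\nu$ causes an error that vanishes as $\nu\to\infty$.

Split each frame into consecutive groups of $M_0$ symbols. Discarding the remaining symbols changes the information by at most $KM_0\log2$. Two adjacent groups share one symbol period, and we give each group its own copy of that period. This moves an expected squared Frobenius norm of $O(K)$ per group. By (2), the total change in $\mathcal I^\nu_h/(MN)$ is $O(M_0^{-1/2}+M_0/M)$.

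The groups are now received separately, so their informations add. Apply Lemma 3 to each group. Then let $M,N\to\infty$, $M_0\to\infty$ and $\nu\to\infty$ in this order, using part 2) of Lemma 2.

For the second claim, let $e_h$ attain $F_*(h)$. We have
$$\mathcal I_h-\mathcal I_0\le \tfrac h2KM\cdot\mathrm{MMSE},\qquad F_*(h)-F_*\ge\tfrac{\beta h}2\,\mathbb Ee_h .$$
Hence $\liminf\mathrm{MMSE}\ge\mathbb Ee_h$. As $h\downarrow0$, every weak limit point of $e_h$ minimizes $F$. So $\mathbb Ee_h\to\mathbb Ee_*$. ∎

## IV. Optimum Detection for Uniform Delays

This section makes three further assumptions.

- **(U1)** The $d_k$ are i.i.d., uniform, and independent of the responses.
- **(U2)** The chips are subgaussian, for example binary.
- **(U3)** $\phi$ is $\Lambda$-bounded.

Condition (U1) holds when the delays $\tau_k$ are i.i.d., independent of the amplitudes, and uniform on $[0,N)$ or on its integer points.

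### A. The Receiver

Fix a block system $\nu$. Set $e_\nu^0(u)=1$ for $0\le u<MB$, and $e_\nu^t(u)=0$ at all other positions for every $t$. The following profiles are computed in advance:

$$\bar e_\nu^t(v)=\frac1B\sum_{u=v-B+1}^ve_\nu^t(u),\qquad \gamma_\nu^t(u)=\frac1B\sum_{v=u}^{u+B-1}g_\nu(\bar e_\nu^t(v)),\qquad e_\nu^{t+1}(u)=\operatorname{mmse}(\gamma_\nu^t(u)).\tag{6}$$

Let $V^t$ be block diagonal, equal to $\beta\mathbb E[\bar e_\nu^t(v)S]$ on each block of slot $v$, and let $W^t=(I+V^t)^{-1}$. Let $\Gamma^t$ be diagonal, and give each symbol the entry $\gamma_\nu^t(u)$ for its position and quantized response. Let $\Pi$ be the orthogonal projection onto the signal space of the blocks, which is a finite bank of chip-rate filters.

Starting from $\hat b^0=0$ and $z^{-1}=0$, the receiver applies the following iteration to the true signal (1):

$$z^t=W^t(\Pi y-H_\nu\hat b^t+V^tz^{t-1}),\qquad \ell^t=H_\nu^Tz^t+\Gamma^t\hat b^t,\qquad \hat b^{t+1}=\tanh\ell^t.\tag{7}$$

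An iteration makes two passes over the chips and $O(MN)$ further operations. Its cost is therefore $O(N)$ per bit.

### B. Performance

The continuum form of (6) starts from $e^0(s)=1$ on $[0,M)$ and keeps $e^t(s)=0$ elsewhere:

$$\bar e^t(\tau)=\int_{\tau-1}^\tau e^t(s)\,ds,\qquad \gamma^t(s)=\int_s^{s+1}g(\bar e^t(\tau))\,d\tau,\qquad e^{t+1}(s)=\operatorname{mmse}(\gamma^t(s)).\tag{8}$$

Below, $Z$ is a standard Gaussian variable independent of everything else.

**Lemma 4.** Fix $M$, $t$ and a Lipschitz function $\varphi$ on $[-1,1]$. Then
$$\lim_{\nu\to\infty}\limsup_{N\to\infty}\bigg|\frac1{KM}\sum_{j=1}^{KM}\mathbb E\varphi(b_j\hat b_j^{t+1})-\frac1M\int_0^M\mathbb E\varphi\Big(\tanh\big(\gamma^t(s)+\sqrt{\gamma^t(s)}Z\big)\Big)ds\bigg|=0.$$

*Proof:* See Appendix III. ∎

**Lemma 5.** The iterates $e^t(s)$ decrease to a limit $e^\infty_M(s)$. There is a minimizer $e_+$ of $F$ such that $e_M^\infty(s)\le e_+$ for all $s$ and $M$.

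*Proof:* See Appendix IV. ∎

**Theorem 2.** Assume (U1)–(U3), with short or long codes, and let $\varepsilon>0$. In each statement below, $\nu$ and the number of iterations in (7) can be chosen independently of $N$ so that the output $\hat b$ has the stated properties for all large $N$.

1. For every $\beta$ and $M$,
$$(KM)^{-1}\mathbb E\|\hat b-b\|^2\le\sup\{\mathbb Ee: e\text{ minimizes }F\}+\varepsilon .$$
2. If $\beta$ is regular and $M$ is large enough, then
$$(KM)^{-1}\mathbb E\|\hat b-\bar b\|^2\le\varepsilon,\qquad|\mathrm{MMSE}-\mathbb Ee_*|\le\varepsilon.$$
Moreover, the BER of $\operatorname{sign}\hat b$ and the BER of the optimum detector are both within $\varepsilon$ of
$$\mathbb E\,Q\big(\sqrt{g(e_*)}\big),$$
where $Q$ is the Gaussian tail function.

*Proof:* Take $\varphi(x)=(1-x)^2$ in Lemma 4. The mean-square error of the receiver can then be brought arbitrarily close to
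$$\mu_M=M^{-1}\int_0^M\mathbb Ee_M^\infty(s)\,ds .$$
Part 1) follows from Lemma 5.

If $\beta$ is regular, then $e^\infty_M\le e_*$, and so
$$\limsup_N\mathrm{MMSE}\le\mu_M\le\mathbb Ee_* .$$
Theorem 1 gives $\liminf_M\liminf_N\mathrm{MMSE}\ge\mathbb Ee_*$. This proves the claim on the MMSE and shows that $\mu_M\to\mathbb Ee_*$. The orthogonality relation
$$\mathbb E\|\hat b-\bar b\|^2=\mathbb E\|\hat b-b\|^2-\mathbb E\|\bar b-b\|^2$$
proves the claim on $\hat b-\bar b$.

The optimum BER is the average of $\frac12\mathbb E(1-|\bar b_j|)$. The BER of $\operatorname{sign}\hat b$ exceeds it by at most the average of $\mathbb E|\hat b_j-\bar b_j|$. Both are therefore close to the average of $\frac12\mathbb E(1-|\hat b_j|)$. By Lemma 4, the latter is close to $M^{-1}\int\mathbb EQ(\sqrt{\gamma^t(s)})\,ds$.

Finally, $Q(\sqrt\gamma)$ is a uniformly continuous function of $\operatorname{mmse}(\gamma)$, and
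$$M^{-1}\int_0^M\mathbb E|e_*-e_M^\infty(s)|\,ds=\mathbb Ee_*-\mu_M\to0 .$$
This gives the stated value. ∎

## V. Connections with Known Results

Let $N_r=1$ and $\phi=A\psi(\cdot-\theta)$, with $A$ and $\theta\in[0,1)$ independent. Write $\Psi(f)=\int\psi(t)\exp(-2\pi\mathrm jft)\,dt$.

**Corollary 1.** Define $P$ in the following three cases.

- (a) If $\theta$ is constant, let $P(f)=\sum_l|\Psi(f+l)|^2$ on $[0,1)$ and $P=0$ elsewhere.
- (b) If $\theta$ is uniform, let $P=|\Psi|^2$.
- (c) If $\Psi$ vanishes outside $[-\frac12,\frac12]$, let $P=|\Psi|^2$, whatever the law of $\theta$.

With $\eta(x)=\int P/(1+\beta xP)\,df$, the spectral efficiency is

$$F_*=\min_{x\ge0}\Big\{\frac12\int\log(1+\beta xP)\,df-\frac{\beta x\eta(x)}2+\beta\,\mathbb E\,i\big(A^2\eta(x)\big)\Big\}.\tag{9}$$

*Proof:* In the basis $t\mapsto\exp(2\pi\mathrm j(f+l)t)$, the coordinates of $\hat\phi(f)$ are $A\Psi(f+l)\exp(-2\pi\mathrm j(f+l)\theta)$. Hence

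$$\Phi(e)=\tfrac12\int\log(1+\beta\,\mathbb E[A^2e]P)\,df\tag{10}$$

for every $e$ in cases (a) and (c). In case (b), it holds when $e$ depends only on $A$.

In case (b), shifting $\theta$ modulo 1 conjugates $V_e(f)$ by a unitary operator. So a unique minimizer depends only on $A$. The minimum over all profiles and the minimum over those depending only on $A$ are concave, hence continuous, in $\beta>0$. By Lemma 1 they agree for all $\beta$.

Bound (10) by its tangent at $\mathbb E[A^2e]=x$ and minimize over $e$ using (3). This shows that $F_*$ is at most the expression in (9). Equality holds at $x=\mathbb E[A^2e]$ for a minimizer $e$. ∎

For equal powers and a waveform free of inter-chip interference, (9) in case (a) is Tanaka's formula [7]. The equivalences found in [1] for the spectrum therefore hold for the binary-input spectral efficiency too. Whole-chip delays and the choice of short or long codes have no effect. Neither do the chip phases, if the waveform has no excess bandwidth.

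With excess bandwidth, uniform chip phases are at least as good as chip synchronism. This follows from (10) and $\sum_l\log(1+a_l)\ge\log(1+\sum_la_l)$ for $a_l\ge0$.

## VI. Uncoded Transmission Near Capacity

Consider a real channel in which all users have the same SNR. The users are either chip-synchronous with a waveform free of inter-chip interference, or chip-asynchronous with the sinc waveform. The Gaussian sum capacity per chip is $C_0=\frac12\log(1+\beta\,\mathsf{SNR})$, while the uncoded users send $\beta\log2$ nats per chip. A frame occupies $(M+1)N$ chips, so its termination costs a fraction $1/(M+1)$ of this rate.

**Corollary 2.** Assume (U1), (U2), and
$$\beta\log2\le C_0-\frac1{2\beta}.$$
For every $M$ and $\varepsilon>0$, receiver (7) with suitable parameters has BER at most $\exp(-\beta/8)+\varepsilon$ for all large $N$.

*Proof:* Here $g(e)$ is deterministic, so the minimizers are constants. Since $\operatorname{mmse}(\gamma)\ge1-\gamma$, we have $i(\gamma)\ge\gamma/2-\gamma^2/4$, and thus $J(x)\ge(1-x)^2/4$. Therefore
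$$F(x)\ge C_0+\tfrac12\log x+\tfrac\beta4(1-x)^2.$$

On $[\frac12,1]$, use $\frac12\log x\ge-(1-x)\log2$ to get
$$F(x)\ge C_0-(\log2)^2/\beta>C_0-1/(2\beta).$$
On $[\exp(-\beta/8),\frac12]$, we get $F(x)\ge C_0$. In both ranges $F(x)>\beta\log2=F(0)$, so every minimizer is below $\exp(-\beta/8)$.

A wrong decision has squared error at least 1. Part 1) of Theorem 2 completes the proof. ∎

Symbol-synchronous users behave very differently. For one symbol period with Gaussian chips, no first-order method with a fixed number of iterations improves asymptotically on the error given by the recursion [13]
$$x\mapsto\operatorname{mmse}\Big(\frac{\mathsf{SNR}}{1+\beta\,\mathsf{SNR}\,x}\Big),$$
started at $x=1$. If $\beta\ge4$ and $x\ge\frac12$, the argument of $\operatorname{mmse}$ is at most $\frac12$. The recursion therefore stays at or above $\frac12$ at every SNR.

With uniform delays, the error of (7) at the same load can be made arbitrarily small by raising the SNR. Indeed, $F(x)\le F(0)$ forces $x\le(4^\beta-1)/(\beta\,\mathsf{SNR})$.

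## VII. Conclusion

The binary-input spectral efficiency of randomly spread asynchronous CDMA is the minimum of the potential (4), whatever the whole-chip delays. When these delays are uniform, the same potential gives the MMSE and the minimum BER, and a receiver with linear cost per bit attains them.

Some limits of the results should be noted. Theorem 2 takes $N\to\infty$ with a long but fixed frame, and it gives no rate for the number of iterations. For other delay patterns, we determine the spectral efficiency but only bound the MMSE from below. The contrast with synchronous systems concerns first-order methods and is not an unconditional hardness result.

## Appendix I. Proofs of Lemma 1 and Lemma 2

### A. Lemma 1

Part 1) follows from the monotonicity, concavity and derivative of $\log\det$. The Lipschitz bound follows from the resolvent identity and $\|V_e-V_{e'}\|\le\beta\Lambda^2\mathbb E|e-e'|$.

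Each $\Phi_\nu$ depends on finitely many linear functionals of $e$. By part 2) of Lemma 2, whose proof below is independent of this lemma, $\Phi$ is weakly continuous. The functional $\mathbb EJ(e)$ is convex and continuous, hence weakly lower semicontinuous. The set of profiles is weakly compact, so a minimizer exists.

For any $e$ and $e'$, concavity gives
$$F(e')\le\Phi(e)+\beta\,\mathbb E[J(e')+g(e)(e'-e)/2].$$
By (3), the right side at $e'=\operatorname{mmse}(g(e))$ is smaller than $F(e)$ unless $e'=e$. This proves part 2).

For fixed $e$, the value $F(e)$ is concave and differentiable in $\beta$. So $F_*$ is concave in $\beta$, and it is differentiable outside a countable set. At a point of differentiability, every minimizer $e$ satisfies
$$\frac{dF_*}{d\beta}=\mathbb E[J(e)+g(e)e/2]=\mathbb E\,i(g(e)).$$

For $X,Y\succeq0$, the increment $\log\det(I+X+Y)-\log\det(I+X)$ decreases in $X$. Hence
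$$F(e\vee e')+F(e\wedge e')\le F(e)+F(e').$$
If $e$ and $e'$ are minimizers, then so is $e\vee e'$. Now $g(e\vee e')\le g(e)$, and both give the same value of $\mathbb Ei(\cdot)$, so they are equal. By part 2), $e\vee e'=e$. In the same way, $e\vee e'=e'$. ∎

### B. Lemma 2

First approximate $\phi$ in mean square by finitely many values from its range. Multiply the $p$-th chip interval of each value by $(1-|p|/R)^+$, and project it onto a finite-dimensional space $\mathcal K$. For large $R$ and $\mathcal K$, this gives $q$ with $\mathbb E\|\phi-q(\phi)\|^2\le1/\nu$.

The multiplication is a Fejér average in $f$, so both operations preserve $\Lambda$-boundedness. The discrete Fourier transform diagonalizes $T_k$, so $\|T_k\|\le\Lambda$ in the bounded case. Take $B=\nu$ and $L\ge 3\nu R$.

A column of $H$ becomes the corresponding column of $H_\nu$ in three steps:

- $\phi_k$ is replaced by $q(\phi_k)$;
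- $O(N/B+BL)$ chips are removed or added;
- the responses of an $O(R/L)$ fraction of the chips are wrapped around.

The chips in any one removed, added or modified set are distinct modulo $N$, and hence uncorrelated. The expected squared change is thus at most a constant times
$$\|\phi_k-q(\phi_k)\|^2+\|q(\phi_k)\|^2\,(1/B+BL/N+R/L).$$
This proves part 1).

On positive operators, $\log\det(I+\cdot)$ is 1-Lipschitz in trace norm. So replacing $\phi$ by $q(\phi)$ changes $\Phi$ by $O(\nu^{-1/2})$. By the discrete Fourier transform, $\Phi_\nu$ is the $L$-point Riemann sum of the resulting integral. Its integrand is continuous in $f$, uniformly in $e$. Increasing $L$ gives part 2).

For $0\le\zeta\le1$ and $0<\delta\le1$, the Lipschitz bound in Lemma 1 gives
$$\Phi(e+\delta\zeta)-\Phi(e)=\tfrac{\beta\delta}2\mathbb E[g(e)\zeta]+O(\delta^2),$$
and likewise for $\Phi_\nu$. Subtract the two relations, and take $\zeta$ to be the indicator of $\{g(e)>g_\nu(e)\}$ and of its complement. This yields
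$$\mathbb E|g(e)-g_\nu(e)|\le C\delta+C\delta^{-1}\sup|\Phi-\Phi_\nu|,$$
which proves part 3). ∎

## Appendix II. Proof of Lemma 3

We condition on the delays and responses, and we number the rows $1,\dots,n$. Constants $C$ may depend on the block system, $M$, $\beta$, $h$ and a parameter $\rho>0$. All estimates are uniform in the row and in the user types.

For $\Omega\succ0$, put
$$\kappa(\Omega)=\tfrac12\operatorname{tr}(\Omega-I-\log\Omega),\qquad\Gamma_{ka}(\Omega)=\mathbb E[G_{ka}^T\Omega G_{ka}].$$
For $V\succeq0$,

$$\tfrac12\log\det(I+V)=\min_{\Omega\succ0}\{\kappa(\Omega)+\tfrac12\operatorname{tr}\Omega V\},\tag{11}$$

and the minimum is attained at $\Omega=(I+V)^{-1}$. Let $i_M(\Gamma)$ be the information of one frame observed with SNR matrix $\Gamma$. We first prove that

$$\mathcal I_h^\nu=\min_{0\prec\Omega_a\preceq I}\Big\{\sum_a\kappa(\Omega_a)+\sum_ki_M\Big(hI+\sum_a\Gamma_{ka}(\Omega_a)\Big)\Big\}+o(N).\tag{12}$$

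Let $U_s$ be the information, given the chips, in the following observations: rows $1,\dots,s$, and each $b_k$ with SNR matrix $hI+\sum_{a>s}\Gamma_{ka}(\Omega_a)$. Then $U_n=\mathcal I_h^\nu$, and $U_0$ is the sum over $k$ in (12).

The *reduced system* is the same system without row $s$. Denote its information by $U_s^-$ and its error covariance for $b_k$ by $\mathbf E_k$. Put
$$V_s=\sum_k\mathbb E[G_{ks}\mathbf E_kG_{ks}^T].$$
Then $\sum_k\operatorname{tr}\Gamma_{ks}(\Omega)\mathbf E_k=\operatorname{tr}\Omega V_s$. The maximum entropy property of the Gaussian law and the I-MMSE relation give, respectively,

$$0\le U_s-U_s^-\le\tfrac12\log\det(I+V_s)\le C,\qquad U_{s-1}-U_s^-\le\tfrac12\operatorname{tr}\Omega_sV_s.\tag{13}$$

### A. Upper Bound in (12)

Fix the matrices $\Omega_a$. Let $\mathcal E(h)\le KM$ be the total MMSE of the reduced system. Since $\Gamma_{ks}(\Omega_s)\preceq(C/N)I$ and error covariances decrease with the SNR matrix,
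$$U_{s-1}-U_s^-\ge\tfrac12\operatorname{tr}\Omega_sV_s-\frac C{2N}\big[\mathcal E(h)-\mathcal E(h+C/N)\big].$$

Average this over $[h,h+\rho]$. The last term contributes $O(1/N)$. By (11) and (13), the averaged informations satisfy
$$U_s\le U_{s-1}+\kappa(\Omega_s)+O(1/N).$$
Sum over $s$. The averaging changes $U_0$ and $U_n$ by at most $\rho KM/2$, and $\rho$ is arbitrary.

### B. Lower Bound in (12)

Consider the following finite family of linear maps $P$. It contains the identity. For each user type $\tau$ and each pair $m\le m'$, it also contains the map
$$Pb=(b_k(m)+b_k(m'))_{k\text{ of type }\tau}.$$
Add to every system the observations $\sqrt{\lambda_P}\,Pb$ plus standard noise. The bounds (13) remain valid. Define

$$\mathcal W_s=\min\Big\{U_s+\sum_{a>s}\kappa(\Omega_a)+\frac{2KM}\rho\sum_P(\lambda_P-\rho)^2\Big\},$$

where the minimum is over $0\prec\Omega_a\preceq I$ for $a>s$ and over $\lambda_P\ge0$.

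Then $\mathcal W_0$ is at least the minimum in (12). Also $\mathcal W_n\le\mathcal I_h^\nu+C'\rho N$, with $C'$ independent of $\rho$. It thus suffices to show that $\mathcal W_{s-1}\le\mathcal W_s+o(1)$.

Fix a minimizer of $\mathcal W_s$. We will show that at this point

$$U_s-U_s^-\ge\tfrac12\log\det(I+V_s)-o(1).\tag{14}$$

Given (14), choose $\Omega_s=(I+V_s)^{-1}$ and keep the other parameters. By (11) and (13), $U_{s-1}+\kappa(\Omega_s)\le U_s+o(1)$, as required. The proof of (14) takes four steps, all in the reduced system.

*Step 1: Stability of the MMSE.* Since $0\le\partial U_s/\partial\lambda_P\le2KM$, the minimizer has $\rho/2\le\lambda_P\le\rho$. Let $u(t)$ be $U_s^-$ with $\lambda_P$ increased by $t$. Then $\mathcal E_P(t)=2u'(t)$ is the total MMSE of $Pb$. Put $\delta=K^{-1/3}$. Minimality and (13) give
$$u(2\delta)+u(-2\delta)-2u(0)\ge-CK\delta^2-C.$$
Since $\mathcal E_P$ decreases, the left side is at most $-\frac\delta2[\mathcal E_P(0)-\mathcal E_P(\delta)]$. Hence

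$$\mathcal E_P(0)-\mathcal E_P(\delta)\le CK^{2/3}.\tag{15}$$

*Step 2: Variance of the information density.* Write all the observations as $Y=\mathsf Hb+w$, and let
$$\iota=-\log\Pr(b\mid Y,\mathsf H)=\log\sum_{b'}\exp\big(\tfrac12\|w\|^2-\tfrac12\|\mathsf H(b-b')+w\|^2\big).$$

Let $\iota^{(k)}$ be the same quantity with user $k$ deleted. Let $Y^\circ$ be the output of that system, and let $p$ be its density given $\mathsf H$. Then
$$\exp(\iota-\iota^{(k)})=\sum_{b_k'}\frac{p(Y^\circ+\mathsf H_k(b_k-b_k'))}{p(Y^\circ)}.$$
This sum is at least 1 and has mean $2^M$. Therefore $\mathbb E(\iota-\iota^{(k)})^2\le2^{M+1}$.

Also $\nabla_w\iota=-\mathsf H(b-\bar b)$, where $\bar b$ now denotes the posterior mean in this system. Its mean squared norm is at most $\mathbb E\|\mathsf H\|_F^2\le CK$. The pairs $(b_k,\mathsf H_k)$ and $w$ are independent. The Efron–Stein and Gaussian Poincaré inequalities give $\operatorname{Var}\iota\le CK$.

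*Step 3: Concentration of the errors.* Draw two conditionally independent posterior samples, and subtract $\bar b$ to obtain $\xi^1$ and $\xi^2$. Put
$$\Theta_\tau^{ij}=K^{-1}\sum_{k\text{ of type }\tau}\xi_k^i(\xi_k^j)^T.$$

Let $\Sigma$ be the posterior covariance of $b$, so that $\|\Sigma\|\le KM$. Linear estimation from the extra observation with $P=I$ shows that
$$\mathcal E_I(0)-\mathcal E_I(\delta)\ge\mathbb E\operatorname{tr}\big[\delta\Sigma^2(I+\delta\Sigma)^{-1}\big]\ge\frac{\delta\,\mathbb E\|\Sigma\|_F^2}{1+\delta KM}.$$
By (15), $\mathbb E\|\Sigma\|_F^2\le CK^{5/3}$. By Cauchy–Schwarz, each entry of $\Theta_\tau^{12}$ has second moment at most $K^{-2}\mathbb E\|\Sigma\|_F^2$. So $\Theta_\tau^{12}\to0$.

Next, realize the increase of $\lambda_P$ by observing $tPb+\mathsf w_t$, where $\mathsf w$ is a Brownian motion. Let $\iota_t$ and $\bar b_t$ be the corresponding quantities. Itô's formula applied to the posterior gives
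$$\iota_0-\iota_\delta=\int_0^\delta\langle P(b-\bar b_t),d\mathsf w_t\rangle+\frac12\int_0^\delta\|P(b-\bar b_t)\|^2dt.$$
The stochastic integral has variance at most $CK\delta$. Step 2 applies to both $\iota_0$ and $\iota_\delta$. Hence $\delta^{-1}\int_0^\delta\|P(b-\bar b_t)\|^2dt$ has standard deviation at most $CK^{5/6}$.

For $t\le\delta$, the martingale property and (15) give
$$\mathbb E\|P(\bar b_t-\bar b_0)\|^2=\mathcal E_P(0)-\mathcal E_P(t)\le CK^{2/3}.$$
So the time average above differs from $\|P(b-\bar b_0)\|^2$ by at most $CK^{5/6}$ in $L^1$. Thus $K^{-1}\|P(b-\bar b_0)\|^2$ concentrates about its mean.

Jointly with the observations, $b-\bar b_0$ has the same law as $\xi^1$. Polarization now shows that $\Theta_\tau^{11}-\mathbb E\Theta_\tau^{11}\to0$ in $L^1$, and the same holds for $\Theta_\tau^{22}$.

*Step 4: Information in a new row.* It suffices to prove (14) along subsequences on which $V_s$ converges to some $V$. Write $G\xi=\sum_kG_{ks}\xi_k$.

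Given $\xi^1$ and $\xi^2$, the pair $(G\xi^1,G\xi^2)$ is a sum of independent centered terms. Lindeberg's condition holds uniformly, because the $\xi^i$ have bounded entries. The covariance is a bounded linear function of the $\Theta_\tau^{ij}$. By Step 3, the pair converges in law to two independent $\mathcal N(0,V)$ vectors.

Let $p_0$ be the standard Gaussian density, and let $p_V$ be the density of $\mathcal N(0,I+V)$. Given the other observations and $G$, the centered new row has density
$$p(x)=\langle p_0(x-G\xi)\rangle,$$
where the brackets denote the posterior average. The limit just proved gives $\mathbb Ep(x)\to p_V(x)$ and $\mathbb Ep(x)^2\to p_V(x)^2$. So $p(x)\to p_V(x)$ in probability for each $x$.

The function $-p\log(p/p_0(0))$ is nonnegative. By Fatou's lemma, the lower limit of the expected differential entropy of $p$ is at least the entropy of $p_V$. Subtracting the entropy of $p_0$ proves (14), and with it (12).

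### C. Evaluation of (12)

Factor $\Omega_a=X_a^TX_a$, with $X_a$ block lower triangular in the period index $r$. Put $\omega_{a,r}=(X_a^{rr})^TX_a^{rr}$. Comparing traces and determinants gives
$$\kappa(\Omega_a)\ge\sum_r\kappa(\omega_{a,r}).$$

Write $G_{ka}x=\mathcal T_{ka}(x)c_{ka}$, where $c_{ka}$ lists the distinct chips of user $k$ in row $a$. Then $\Gamma_{ka}(\Omega_a)$ is the SNR matrix of the matrix $X_a\mathcal T_{ka}(b_k)$ observed in standard noise.

Block row $r$ of this matrix involves only the symbol carried by block $(a,r)$ and earlier symbols. The former has energy $\operatorname{tr}(\omega_{a,r}S_k)/N$, for both kinds of code.

Apply the chain rule in the order of the symbols, cancelling the earlier symbols at each step. Let $r(a,m)$ be the period in which row $a$ carries $b_k(m)$. Using also the concavity of $i$, we obtain
$$i_M\Big(hI+\sum_a\Gamma_{ka}(\Omega_a)\Big)\ge\sum_mi\Big(h+\frac1N\sum_a\operatorname{tr}\omega_{a,r(a,m)}S_k\Big)\ge\frac1n\sum_a\sum_{r=1}^{M-1}i\Big(h+\frac nN\operatorname{tr}\omega_{a,r}S_k\Big).$$
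The last step uses the fact that every block with $1\le r\le M-1$ carries one symbol of every user, whatever the delays.

The minimum in (12) is therefore at least $(M-1)\mathcal M$, where
$$\mathcal M=\min_{\omega\succ0}\Big\{n\kappa(\omega)+\sum_ki\Big(h+\frac nN\operatorname{tr}\omega S_k\Big)\Big\}.$$
By (3) and (11), the optimal $\omega$ satisfies $\omega\preceq I$, and
$$\mathcal M=\min_{x\in[0,1]^K}\Big\{\frac n2\log\det\Big(I+\frac1N\sum_kx_kS_k\Big)+\sum_k\Big(J(x_k)+\frac{hx_k}2\Big)\Big\}.$$
Taking every $\Omega_a=\operatorname{diag}(\omega,\dots,\omega)$ shows that the minimum in (12) is at most $(M+1)\mathcal M$.

Since $J$ is convex, $x_k$ may be taken to depend only on $q(\phi_k)$. The law of large numbers and $n/N\to1/L$ give $\mathcal M/N\to F_\nu(h)$. The conditioning is removed by bounded convergence. ∎

## Appendix III. Proof of Lemma 4

In parts A and B the block system is fixed, and the data are generated by (5). We condition on the user types, whose frequencies converge to their probabilities.

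### A. Comparison with a Tree

Consider the complete bipartite graph of users and rows. Its vertices carry $b_k$ and $w_a$, and its edges carry the chip vectors $c_{ka}$. On its universal covering tree, give every vertex and edge an independent copy of the variables of its image.

A *local polynomial* at a root of the tree is a linear combination of monomials in these variables, subject to three conditions.

- The degrees are bounded, independently of $N$.
- A monomial of degree $\delta$ in the chips has coefficient $O(N^{-\delta/2})$.
- The edges occurring in a monomial form a subtree. This subtree contains the root and every vertex whose variables occur.

The class is closed under finite sums and products at a common root. It is also closed under multiplying local polynomials at neighbors by entries of the connecting $G_{ka}$ and summing over the neighbors. Indeed, each resulting monomial arises in only boundedly many ways.

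Substituting the original variables for their copies gives the *projection* of the polynomial. We claim that a local polynomial and its projection have expectations differing by $O(1/N)$.

If the subtree of a monomial projects injectively, its two expectations coincide. Otherwise its image contains a cycle, since a locally injective map from a connected graph to a tree is injective. For either expectation to be nonzero, each edge of the image must have total chip degree at least two. The image then has at most $\delta/2$ edges. As it is connected and contains a cycle, it has at most $\delta/2-1$ vertices other than the root. There are $O(N^{\delta/2-1})$ such monomials, which proves the claim.

### B. Message Passing with a Polynomial Nonlinearity

Let $\chi$ be an odd polynomial, applied coordinatewise. Starting from $x^0_{k\to a}=0$, define
$$z_{a\to k}^t=W_a^t\Big(y_a-\sum_{l\ne k}G_{la}x_{l\to a}^t\Big),\qquad \ell_{k\to a}^t=\sum_{a'\ne a}G_{ka'}^Tz_{a'\to k}^t,\qquad x_{k\to a}^{t+1}=\chi(\ell_{k\to a}^t).$$
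Define $\tilde z_a^t$ and $\tilde\ell_k^t$ by the same sums with no term excluded. Put $\tilde x_k^0=0$ and $\tilde x_k^{t+1}=\chi(\tilde\ell_k^t)$.

On the tree these quantities are local polynomials, and their projections are the corresponding quantities of system (5). We analyze them on the tree. There,
$$z_{a\to k}^t=W_a^t(G_{ka}b_k+\zeta_{a\to k}^t),\qquad\zeta_{a\to k}^t=w_a+\sum_{l\ne k}G_{la}(b_l-x_{l\to a}^t).$$
The summands of $\zeta^t_{a\to k}$ are independent and centered, and $G_{la}$ is independent of $(b_l,x^t_{l\to a})$. For a fixed $k$, the vectors $\zeta^t_{a\to k}$ are mutually independent, and independent of $b_k$ and of the $G_{ka}$. Rosenthal's inequality shows inductively that all messages have bounded moments of every order.

We claim that $\ell_{k\to a}^t$ and $\tilde\ell_k^t$ converge, in law and in moments and jointly with $b_k$, to a vector with independent coordinates

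$$\gamma_\nu^t(u)\,b_k(m)+\sqrt{\alpha^t(u)}\,Z_m,\qquad u=mB+\sigma_k.\tag{16}$$

Here $\alpha^t(u)$ is the average of $L^{-1}\operatorname{tr}[W^t(I+V_\chi^t)W^tS_k]$ over the $B$ slots of the symbol. The matrix $V_\chi^t$ is defined as $V^t$ is, but with $e_\nu^t$ replaced for $t\ge1$ by
$$\mathbb E_Z\big[1-\chi\big(\gamma_\nu^{t-1}+\sqrt{\alpha^{t-1}}Z\big)\big]^2 .$$

To prove the claim by induction, note that the coordinates of $b_l-x^t_{l\to a}$ are asymptotically independent. They are centered because $\chi$ is odd. Distinct blocks of a row carry distinct symbols. So the covariance of $\zeta^t_{a\to k}$ converges to the row-$a$ part of the block diagonal matrix $I+V_\chi^t$, even for short codes.

The law of large numbers shows that $\sum_aG_{ka}^TW_a^tG_{ka}$ converges to $\operatorname{diag}(\gamma_\nu^t(u))$. Lyapunov's theorem applies to $\sum_aG_{ka}^TW_a^t\zeta^t_{a\to k}$, whose limiting covariance is $\operatorname{diag}(\alpha^t(u))$. This proves (16).

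We now relate these messages to (7). In every $L^p$ norm,
$$z_{a\to k}^t=\tilde z_a^t+W_a^tG_{ka}x_{k\to a}^t=\tilde z_a^t+O(N^{-1/2}),$$
and Taylor's formula gives
$$\tilde x_k^{t+1}-x_{k\to a}^{t+1}=\operatorname{diag}(\chi'(\ell_{k\to a}^t))\,G_{ka}^T\tilde z_a^t+O(1/N).$$

The sum $\sum_kG_{ka}\operatorname{diag}(\chi'(\ell_{k\to a}^t))G_{ka}^T$ has independent terms, and $\ell^t_{k\to a}$ is independent of $G_{ka}$. It converges to the row-$a$ part of a matrix $\tilde V_\chi^{t+1}$. This matrix is defined as $V^{t+1}$ is, with $e_\nu^{t+1}$ replaced by $\mathbb E_Z\chi'(\gamma_\nu^t+\sqrt{\alpha^t}Z)$. With $\tilde z^{-1}=0$, substitution yields

$$\tilde z^t=W^t(y-H_\nu\tilde x^t+\tilde V_\chi^t\tilde z^{t-1})+o(1),\qquad\tilde\ell^t=H_\nu^T\tilde z^t+\Gamma^t\tilde x^t+o(1),\tag{17}$$

where $o(1)$ is in mean square for each coordinate.

The residuals in (17) are local polynomials. By part A, (17) holds in system (5) too. So does (16), since its limit law is determined by its moments.

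### C. Removing the Approximations

*The nonlinearity.* By weighted polynomial approximation of $\tanh'$ followed by integration, there are odd polynomials $\chi$ with
$$\sup_x\,\exp\Big(-\frac{x^2}{8\Lambda^2+8}\Big)\big(|\chi-\tanh|+|\chi'-\tanh'|\big)(x)\to0.$$
Recall that $\gamma_\nu^t\le\Lambda^2$. Also,
$$\mathbb E[1-\tanh(\gamma+\sqrt\gamma Z)]^2=\mathbb E\tanh'(\gamma+\sqrt\gamma Z)=\operatorname{mmse}(\gamma).$$
Induction on $t$ shows that $V_\chi^t\to V^t$, $\tilde V_\chi^t\to V^t$ and $\alpha^t\to\gamma_\nu^t$ along this sequence. The limiting second moments of $\tilde z^t$ stay bounded.

It follows that $(\tilde z,\tilde\ell,\tilde x)$ satisfies all three equations of (7) for the data (5), up to residuals. Their mean squared norms divided by $N$ vanish when $N\to\infty$ and then $\chi\to\tanh$.

*The operator norm.* We show that $\mathbb E\|H_\nu\|^2\le C$ for large $N$, with $C$ independent of $\nu$. It suffices to treat the submatrix $X$ of columns with a fixed symbol index $m$. These columns are independent. Each is $N^{-1/2}$ times the image of a vector of independent chips under an operator of norm at most $\Lambda$. So the diagonal of $X^TX$ has expected norm at most $C\Lambda^2$.

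The off-diagonal part of $X^TX$ is four times the average, over all subsets $\mathcal S$ of users, of its $\mathcal S\times\mathcal S^c$ submatrix. Given $X_{\mathcal S^c}$, that submatrix has independent centered rows with subgaussian norm at most $C\Lambda\|X_{\mathcal S^c}\|/\sqrt N$. The usual net argument [27, Ch. 4] bounds its expected norm by $C\Lambda\|X_{\mathcal S^c}\|\sqrt{K/N}$. Hence
$$\mathbb E\|X\|^2\le C+C\,\mathbb E\|X\|,$$
which proves the bound.

*The true signal.* Couple the two systems through the noise. Then $\Pi y$ differs from the data (5) by $\Pi(H-H_\nu)b$, and
$$\mathbb E\|\Pi(H-H_\nu)b\|^2\le\mathbb E\|H-H_\nu\|_F^2 .$$

We have $\|W^t\|\le1$, $\|V^t\|\le\beta\Lambda^2$ and $\|\Gamma^t\|\le\Lambda^2$, and $\tanh$ is 1-Lipschitz. On the event $\|H_\nu\|\le A$, induction bounds $\|\ell^t-\tilde\ell^t\|$ by a constant times the sum of $\|\Pi(H-H_\nu)b\|$ and the norms of the residuals. This constant depends only on $t$, $A$, $\beta$ and $\Lambda$, and in particular not on $\nu$ or $\chi$. The complementary event has probability at most $C/A^2$.

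Let $N\to\infty$, $\chi\to\tanh$, $\nu\to\infty$ and $A\to\infty$ in this order. By (16) and Lemma 2, we obtain Lemma 4 with $\gamma_\nu^t(\lfloor sB\rfloor)$ in place of $\gamma^t(s)$.

*The continuum limit.* View the profiles in (6) as step functions. The discrete averages differ from the integrals in (8) by $O(1/B)$. The maps $g_\nu$ and $\operatorname{mmse}$ are Lipschitz uniformly in $\nu$, and $g_\nu\to g$ by Lemma 2. Induction on $t$ gives
$$\int_0^M\mathbb E|\gamma_\nu^t(\lfloor sB\rfloor)-\gamma^t(s)|\,ds\to0,$$
which completes the proof. ∎

## Appendix IV. Proof of Lemma 5

Recursion (8) preserves order and $e^1\le e^0$, so its iterates decrease.

Let $e_-$ be any minimizer of $F$. Run the same recursion on $s\ge0$, starting from 1 and holding the profile at $e_-$ on $s<0$. These iterates dominate $e^t$ for every $M$, and they decrease in $t$. Since $e_-=\operatorname{mmse}(g(e_-))$, they stay at or above $e_-$. By induction they are nondecreasing in $s$.

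Let $x(s)$ be their limit, and put $e_+=\lim_{s\to\infty}x(s)$. Then $e^\infty_M(s)\le x(s)\le e_+$, so it remains to show that $F(e_+)\le F(e_-)$.

Define $\bar x$ and $\gamma$ from $x$ as in (8). Then $x(s)=\operatorname{mmse}(\gamma(s))$ for $s\ge0$. For $\delta>0$, put
$$\Delta(s)=x(s)-x(s-\delta)\ge0,\qquad\bar\Delta(\tau)=\bar x(\tau)-\bar x(\tau-\delta).$$
We use the identity
$$\int_{\mathbb R}[a(s)-a(s-\delta)]\,ds=\delta[a(\infty)-a(-\infty)],$$
valid for bounded monotone $a$. In particular $\int\bar\Delta\le\delta$. Also $0\le\bar\Delta\le\delta$, because $\bar x$ is 1-Lipschitz.

For $s\ge0$, (3) gives
$$J(x(s))-J(x(s-\delta))\le-\tfrac12\gamma(s)\Delta(s).$$
For $s<0$, both sides vanish. Integrating and exchanging the order of integration, we get
$$\delta\,\mathbb E[J(e_+)-J(e_-)]\le-\frac12\int\mathbb E[g(\bar x(\tau))\bar\Delta(\tau)]\,d\tau.$$
The concavity of $\Phi$ gives
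$$\delta[\Phi(e_+)-\Phi(e_-)]\le\frac\beta2\int\mathbb E[g(\bar x(\tau-\delta))\bar\Delta(\tau)]\,d\tau.$$

Add $\beta$ times the first inequality to the second, and apply the Lipschitz bound of Lemma 1:
$$\delta[F(e_+)-F(e_-)]\le\frac\beta2\cdot\beta\Lambda^4\delta\int\mathbb E\bar\Delta(\tau)\,d\tau\le\frac{\beta^2\Lambda^4}2\,\delta^2.$$
Dividing by $\delta$ and letting $\delta\to0$ proves the lemma. ∎
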